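\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rthm}{Theorem}
\renewcommand{\therthm}{\Alph{rthm}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\ord}{ord}

\title{Counting integral points: intermediate growth and oscillation}
\author{Claude}
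\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of integral points of height at most $B$ on a curve is bounded, grows logarithmically, or grows like a power of $B$. Silverman asked whether a coarse form of this trichotomy holds in every dimension. We show that it does not. For each rational $\theta\in(0,1)$ we construct an affine variety whose counting function $N(B)$ satisfies $\log N(B)\asymp(\log B)^\theta$ on every dense open subset. We also construct a variety for which $\log N(B)/\log B$ has no limit. Finally, we prove that on every log Calabi--Yau surface with maximal boundary, other than a torus, the $S$-integral points outside all $\A^1$-curves outnumber every power of $\log B$ once the ground field and $S$ are large enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\A^r$ be an affine variety over $\Q$ and put $V(\Z)=V(\Q)\cap\Z^r$. For a locally closed subset $U\subset V$ we consider the counting function
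\[
 N(U,B)=\#\{P\in V(\Z)\cap U\mid \|P\|\le B\},
\]
where $\|\cdot\|$ is the maximum norm. If $V$ is a curve, Siegel's theorem leaves three possibilities. Either $V(\Z)$ is finite, or one of the relations
\begin{equation}\label{eq:trichotomy}
 \log\log N(V,B)\sim\log\log B,\qquad
 \log\log N(V,B)\sim\log\log\log B
\end{equation}
holds. The first describes the affine line and the second describes a Pell conic.

The relations \eqref{eq:trichotomy} do not change when $B$ or $N$ is raised to a fixed power. Silverman \cite{Sil95} therefore proposed to classify sets of integral and rational points by comparing $\log\log N$ with the iterated logarithms of $B$. A set has \emph{arithmetic order} $m$ if $\log\log N$ is asymptotic to the $(m+1)$-fold iterated logarithm. He asked whether the pattern observed on curves persists in higher dimension.

The familiar asymptotic formulae all fit this pattern. Affine symmetric varieties, as studied in \cite{DRS93}, give examples of the first kind. Tori and the Markoff surface \cite{Zag82} are of the second kind. So is the count of Gamburd, Magee and Ronan \cite{GMR19} on Markoff--Hurwitz varieties, although the exponent of $\log B$ there need not be an integer. Polylogarithmic bounds have been conjectured for classes of log K3 surfaces over $\Z$, away from exceptional curves, by Harpaz \cite[Conjecture 1.2]{Har17} and by Browning and Wilsch \cite[Conjecture 1.1]{BW24}. For varieties with large fundamental group, the bound $O(B^\varepsilon)$ is proven in \cite{BM24}, extending \cite{ELV23}. We are not aware of an earlier example for which \eqref{eq:trichotomy} was shown to fail.

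\subsection{Statement of results}

Our first result answers Silverman's question in the negative for integral points. The failure cannot be repaired by removing accumulating subvarieties.

\begin{restatable}{rthm}{thmintermediate}\label{thm:intermediate}
Let $\theta\in(0,1)$ be rational. There is a geometrically integral affine variety $V$ over $\Q$, smooth at all points of $V(\Z)$, such that for every dense open subset $U\subset V$,
\[
 \log N(U,B)\asymp(\log B)^\theta\qquad\text{as }B\to\infty.
\]
\end{restatable}

In particular, $V(\Z)$ is Zariski dense and $\log\log N(U,B)/\log\log B$ tends to $\theta$. Thus $V(\Z)\cap U$ has no arithmetic order.

\begin{example}
For $\theta=1/2$ our variety is isomorphic over $\Z$ to the fivefold in $\A^8$ given by
\begin{align*}
 x^2-8y^2&=1,\\
 t^2-\bigl((x^2+3)^2-1\bigr)(y+xz)^2&=1,\\
 w_1^2+w_2^2+w_3^2+w_4^2&=2x^2+7.
\end{align*}
\end{example}

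One might hope that at least the limit of $\log\log N/\log\log B$ always exists, or that the growth exponent $\lim\log N/\log B$ does. Neither is true.

\begin{restatable}{rthm}{thmoscillation}\label{thm:oscillation}
There is a geometrically integral affine variety $V$ over $\Q$ such that for every dense open subset $U\subset V$,
\[
 \limsup_{B\to\infty}\frac{\log N(U,B)}{\log B}>0
 \qquad\text{and}\qquad
 \liminf_{B\to\infty}\frac{\log\log N(U,B)}{\log\log B}=0.
\]
\end{restatable}

Both constructions use the compactness of real spheres, so they depend on the ring $\Z$. Our third result exhibits unexpected growth that survives every enlargement of the ring.

By a \emph{log Calabi--Yau surface with maximal boundary} we mean a surface $X=Y\setminus D$ where, over $\Qbar$, the surface $Y$ is smooth, projective and rational, and $D\in|-K_Y|$ is a connected singular nodal curve. The surfaces $x^2+y^2+z^2-xyz=c$ with $c\ne0,4$ are examples. An \emph{$\A^1$-curve} on $X$ is the image of a non-constant morphism $\A^1_{\Qbar}\to X_{\Qbar}$. Let $H_Y$ be the absolute multiplicative height attached to a projective embedding of $Y$.

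\begin{restatable}{rthm}{thmlogcy}\label{thm:logcy}
Let $X$ be a log Calabi--Yau surface with maximal boundary over a number field $k$, and let $\mathcal X$ be a separated model of finite type over $\OO_k$. Suppose that $X_{\Qbar}$ is not isomorphic to $\Gm^2$. Then there are a finite extension $K/k$ and a finite set $S$ of places of $K$ with the following property. For every dense open $U\subset X_K$, the number of $P\in\mathcal X(\OO_{K,S})\cap U$ that satisfy $H_Y(P)\le B$ and lie on no $\A^1$-curve is at least
\[
 \exp\Bigl(2^{(1-o(1))\log\log B/\log\log\log B}\Bigr).
\]
\end{restatable}

This lower bound exceeds every power of $\log B$. Hence the polylogarithmic predictions of \cite{Har17,BW24} extend to large rings of $S$-integers for none of these surfaces. For the simplest such surface we also prove a subpolynomial upper bound, see Corollary \ref{cor:stable}.

\begin{remark}
Two variants of Silverman's question are not settled here. We say nothing about rational points on projective varieties. Nor do we decide whether an arithmetic order always exists after enlarging $K$ and $S$. For the points it counts, Theorem \ref{thm:logcy} excludes every order except $1$.
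\end{remark}

The proofs of Theorems \ref{thm:intermediate} and \ref{thm:oscillation} borrow two devices from the study of Hilbert's tenth problem. Comparing Pell equations through congruences belongs to the circle of ideas around Matiyasevich's theorem, see \cite{Dav73}. Encoding quadratic equations by comparing heights on an elliptic curve of rank one is due to Garcia-Fritz, Pasten and Vidaux \cite{GPV23}. In those works only the existence of a solution matters. Here we have to control the number and the size of all solutions.

\subsection{Organization of the article}

Section \ref{sec:prelim} collects facts on Pell equations, spheres and heights.

In Section \ref{sec:tower} we construct a tower of Pell conics and prove Theorem \ref{thm:intermediate}.

Section \ref{sec:oscillation} produces very sparse Diophantine sets and deduces Theorem \ref{thm:oscillation}.

In Section \ref{sec:logcy} we give a $p$-adic obstruction for a point to lie on an $\A^1$-curve and use it to prove Theorem \ref{thm:logcy}.

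\section{Preliminaries}\label{sec:prelim}

Varieties are reduced, but not necessarily irreducible.

\subsection{Pell equations}

For integers $a\ge3$ and $n\ge0$ define $X_n(a)$ and $Y_n(a)$ by
\[
 X_n(a)+Y_n(a)\sqrt{a^2-1}=\bigl(a+\sqrt{a^2-1}\bigr)^n.
\]

\begin{lemma}\label{lem:pell}
Let $a\ge3$.
\begin{enumerate}
\item The integer solutions of $x^2-(a^2-1)y^2=1$ are the pairs $(\pm X_n(a),\pm Y_n(a))$.
\item $X_n$ and $Y_n$ are polynomials in $a$ with integer coefficients.
\item The sequence $Y_n(a)$ is non-negative and strictly increasing.
\item We have $a^n\le X_n(a)\le(2a)^n$ and $2Y_n(a)<X_n(a)$.
\end{enumerate}
\end{lemma}

The last inequality follows from $a^2-1\ge8$. The other assertions are classical, see \cite[\S2]{Dav73}.

\subsection{Lattice points on spheres}

For an integer $m\ge1$ let $Q_m\subset\A^4$ be the quadric $w_1^2+\dots+w_4^2=m$. If $m$ is odd, Jacobi's formula \cite[Theorem 386]{HW} gives $\#Q_m(\Z)=8\sum_{d\mid m}d$. Hence
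\begin{equation}\label{eq:jacobi}
 8m\le\#Q_m(\Z)\le 8m^2.
\end{equation}
We need to know that few of these points lie on a given hypersurface.

\begin{theorem}[Theorem A of \cite{Pil95}]\label{thm:pila}
Let $Z\subset\A^r$ be a geometrically integral variety over $\Q$ of dimension $e\ge1$ and degree $d$. Then $N(Z,R)=O_{r,d,\varepsilon}(R^{e-1+1/d+\varepsilon})$ for all $\varepsilon>0$ and $R\geq1$.
\end{theorem}

\begin{lemma}\label{lem:sphere}
Let $F\in\Q[w_1,\dots,w_4]$ have degree at most $d$, and suppose that $F$ does not vanish identically on $Q_m$. Then $F$ vanishes at $O_d(m^{4/5})$ points of $Q_m(\Z)$.
\end{lemma}

\begin{proof}
All points in question have norm at most $R=\sqrt m$. The geometric components of $Q_m\cap\{F=0\}$ are surfaces whose degrees sum to at most $2d$. Let $Z$ be one of them.

If $Z$ is not defined over $\Q$, its rational points lie in its intersection with a different conjugate. This intersection has dimension at most one and degree $O_d(1)$, so it contains $O_d(R)$ of our points. If $Z$ is a plane, it has at most one real point, since a real sphere contains no line. In the remaining case Theorem \ref{thm:pila} gives $O_{d,\varepsilon}(R^{3/2+\varepsilon})$ points. We take $\varepsilon=1/10$.
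\end{proof}

\subsection{Heights on an elliptic curve}\label{subsec:elliptic}

Let $E\subset\PP^2$ be the curve $y^2z+yz^2=x^3-xz^2$. The group $E(\Q)$ is infinite cyclic with generator $G=(0:0:1)$, see \cite[curve 37A1]{Cre97}. For $R=(x:y:z)\in E(\Q)$ with coprime integer coordinates we put
\[
 H(R)=x^2+y^2+z^2.
\]
Then $\log H$ is a Weil height for a symmetric ample divisor. By the N\'eron--Tate theorem \cite[\S B.5]{HS00} there are constants $\kappa,c>0$ such that
\begin{equation}\label{eq:nerontate}
 \bigl|\log H(nG)-\kappa n^2\bigr|\le c\qquad\text{for all }n\in\Z.
\end{equation}

\section{Towers of Pell conics}\label{sec:tower}

Throughout this section we write $\theta=p/q$ with integers $1\le p<q$.

\subsection{Overview of proof}

We build a tower of $q$ Pell conics in which the discriminant at each level is determined by the solution at the level below. A congruence forces the index of the solution to be non-decreasing along the tower. The tower has only polylogarithmically many integral points. However, on a point of norm $B$ the coordinates at level $p$ are at most $\exp(O((\log B)^{p/q}))$, and this order is attained. Attaching a sphere to level $p$ converts the size of these coordinates into a number of points.

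\subsection{The tower}

Put $a_1=3$. Let $W$ be the affine scheme over $\Q$ with coordinates
\[
 x_1,\dots,x_q,\quad y_1,\dots,y_q,\quad z_1,\dots,z_{q-1},\quad a_2,\dots,a_{q+1}
\]
and equations
\begin{align}
 x_j^2-(a_j^2-1)y_j^2&=1 &&(1\le j\le q),\label{eq:W1}\\
 a_{j+1}&=a_j+x_j^2 &&(1\le j\le q),\label{eq:W2}\\
 y_{j+1}&=y_j+x_jz_j &&(1\le j<q).\label{eq:W3}
\end{align}
Let $P\in W(\Z)$. By \eqref{eq:W2} we have $a_j\ge3$ for all $j$. Hence there are unique integers $n_j\ge0$ with
\[
 |x_j|=X_{n_j}(a_j),\qquad |y_j|=Y_{n_j}(a_j).
\]
We call them the \emph{indices} of $P$. Since no $x_j$ vanishes, $P$ is determined by its indices and by the signs of the $x_j$ and $y_j$.

\begin{proposition}\label{prop:indices}
The indices of every $P\in W(\Z)$ satisfy $n_1\le n_2\le\dots\le n_q$. For every $n\ge0$ there is a point $P_n\in W(\Z)$ all of whose indices are equal to $n$.
\end{proposition}

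\begin{proof}
By \eqref{eq:W2} we have $a_{j+1}\equiv a_j\pmod{x_j}$. Together with \eqref{eq:W3} and Lemma \ref{lem:pell}(2) this gives a sign $\epsilon$ such that
\[
 y_j\equiv y_{j+1}=\epsilon Y_{n_{j+1}}(a_{j+1})\equiv\epsilon Y_{n_{j+1}}(a_j)\pmod{x_j}.
\]
Suppose that $n_{j+1}<n_j$. Then $0\le Y_{n_{j+1}}(a_j)<|y_j|$, and therefore
\[
 0<\bigl|y_j-\epsilon Y_{n_{j+1}}(a_j)\bigr|<2|y_j|<|x_j|.
\]
This contradicts the congruence.

For the second claim define recursively $x_j=X_n(a_j)$, $y_j=Y_n(a_j)$ and $a_{j+1}=a_j+x_j^2$. Lemma \ref{lem:pell}(2) gives $y_{j+1}\equiv y_j\pmod{x_j}$, so \eqref{eq:W3} can be solved for $z_j\in\Z$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $P\in W(\Z)$ and put $\pi_j=\prod_{i\le j}(n_i+1)$. Then $\|P\|=a_{q+1}$, and
\[
 \pi_j\log3\le\log a_{j+1}\le4^j\pi_j\log3\qquad(1\le j\le q).
\]
\end{lemma}

\begin{proof}
We have $2|y_j|<|x_j|\le x_j^2\le a_{q+1}$ and $|z_j|\le|y_j|+|y_{j+1}|$. As the $a_j$ increase, this proves the first claim. For $a\ge3$ and $n\ge0$, Lemma \ref{lem:pell}(4) gives
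\[
 a^{n+1}\le a+X_n(a)^2\le a+a^{4n}\le a^{4(n+1)}.
\]
The second claim follows by induction on $j$.
\end{proof}

\subsection{Geometry of the tower}

\begin{lemma}\label{lem:integral}
The scheme $W$ is geometrically integral of dimension $q$, and smooth at every point of $W(\Z)$.
\end{lemma}

\begin{proof}
We work over $\Qbar$. Let $W_j$ be the analogous tower with $j$ levels, so that $W_q=W$. Then $W_1$ is the smooth conic $x_1^2-8y_1^2=1$. Eliminating $y_{j+1}$ and $a_{j+2}$, we find
\[
 \OO(W_{j+1})=\OO(W_j)[z_j][x_{j+1}]/(x_{j+1}^2-g),\qquad
 g=1+(a_{j+1}^2-1)(y_j+x_jz_j)^2.
\]
Suppose that $W_j$ is integral of dimension $j$. The function $(a_{j+1}^2-1)x_j^2$ is non-zero on $W_j$, because it does not vanish at the image of $P_0$. So $g$ is a quadratic polynomial in $z_j$ with non-zero discriminant $-4(a_{j+1}^2-1)x_j^2$. In particular, $g$ is not a square in $\Qbar(W_j)(z_j)$.

The ring $\OO(W_{j+1})$ is free of rank two over $\OO(W_j)[z_j]$, and it becomes a field after tensoring with the fraction field. It is therefore a domain of dimension $j+1$. Finally, $W_{j+1}\to W_j\times\A^1$ is \'etale where $x_{j+1}\ne0$. This gives the assertion on smoothness.
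\end{proof}

The points $P_n$ depend on a single parameter. They are nevertheless Zariski dense, because their coordinates grow at different rates.

\begin{lemma}\label{lem:generic}
Every proper closed subset of $W$ contains $P_n$ for only finitely many $n$.
\end{lemma}

\begin{proof}
Such a subset has dimension less than $q$. Its image under $(x_1,\dots,x_q)\colon W\to\A^q$ thus lies in the zero set of a non-zero polynomial $F$. Lemmas \ref{lem:pell}(4) and \ref{lem:size} give
\[
 \log x_j(P_n)\asymp n\log a_j(P_n)\asymp n^j\qquad\text{as }n\to\infty.
\]
Order the monomials of $F$ lexicographically, comparing first the exponent of $x_q$, then that of $x_{q-1}$, and so on. The quotient of any other monomial by the largest one tends to $0$ along the sequence $P_n$. Hence $F(P_n)\ne0$ for large $n$.
\end{proof}

\subsection{Counting points}

\thmintermediate*

\begin{proof}
Let $m$ denote the function $2a_{p+1}+1$ on $W$. Define $V\subset W\times\A^4$ by
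\[
 w_1^2+w_2^2+w_3^2+w_4^2=m.
\]
The ring $\OO(V)$ is free over $\OO(W)[w_1,w_2,w_3]$ with basis $1,w_4$. The polynomial $m-w_1^2-w_2^2-w_3^2$ is not a square in $\Qbar(W)(w_1,w_2,w_3)$. As in Lemma \ref{lem:integral}, it follows that $V$ is geometrically integral. The map $V\to W$ is smooth where $m\ne0$, so $V$ is smooth at its integral points.

An integral point of $V$ satisfies $|w_i|\le\sqrt m\le a_{q+1}$. It therefore has the same norm as its image in $W$, and
\begin{equation}\label{eq:sum}
 N(V,B)=\sum_{P\in W(\Z),\ \|P\|\le B}\#Q_{m(P)}(\Z).
\end{equation}

We first prove the upper bound. Let $P\in W(\Z)$ with $\|P\|\le B$. By Lemma \ref{lem:size} we have $\pi_q\le\log B$. Hence $n_j+1\le\log B$ for all $j$, and \eqref{eq:sum} has at most $(4\log B)^q$ terms. By Proposition \ref{prop:indices} the sequence $n_j+1$ is non-decreasing. The geometric mean of its first $p$ terms is thus at most that of all $q$ terms, that is,
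\[
 \pi_p\le\pi_q^{p/q}\le(\log B)^\theta.
\]
Lemma \ref{lem:size} now gives $\log m(P)\ll(\log B)^\theta$. From \eqref{eq:jacobi} and \eqref{eq:sum} we obtain $\log N(V,B)\ll(\log B)^\theta$.

For the lower bound, choose a non-zero $F\in\OO(V)$ that vanishes on $V\setminus U$. Write $F=F_0+F_1w_4$ with $F_0,F_1\in\OO(W)[w_1,w_2,w_3]$. Some coefficient of $F_0$ or $F_1$ is a non-zero function on $W$. By Lemma \ref{lem:generic} it does not vanish at $P_n$ for large $n$. For such $n$ the polynomial $F(P_n,w)$ does not vanish identically on $Q_{m(P_n)}$. Its degree is bounded independently of $n$, and $m(P_n)\to\infty$. By \eqref{eq:jacobi} and Lemma \ref{lem:sphere}, at least $m(P_n)$ integral points above $P_n$ lie in $U$ once $n$ is large.

Given a large $B$, let $n$ be maximal with $4^q(n+1)^q\log3\le\log B$. Lemma \ref{lem:size} gives $\|P_n\|\le B$ and
\[
 \log N(U,B)\ge\log m(P_n)\ge(n+1)^p\gg(\log B)^\theta.\qedhere
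\]
\end{proof}

\begin{remark}
There are also smooth quasi-projective examples. Choose a resolution $\widetilde V\subset V\times\PP^s$ that is an isomorphism over the smooth locus, and take its closure in $\A^r_\Z\times\PP^s_\Z$ as a model. Its integral points correspond bijectively to those of $V$. On the smooth locus of $V$ the inverse map is given by finitely many tuples of polynomials. The heights of corresponding points are therefore bounded by fixed powers of one another, up to constant factors. This does not affect the conclusion of Theorem \ref{thm:intermediate}.
\end{remark}

\section{Oscillating counting functions}\label{sec:oscillation}

To prove Theorem \ref{thm:oscillation} we attach spheres to a variety whose integral points have very widely spaced norms.

\subsection{Tame sets}

\begin{definition}
An infinite set $T$ of integers $\ge2$ is \emph{tame} if there are an affine variety $Z\subset\A^r$ over $\Q$ and a constant $A$ with the following properties.
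\begin{enumerate}
\item The first coordinate $\xi_1$ maps $Z(\Z)$ onto $T$.
\item Every $\xi\in Z(\Z)$ satisfies $\|\xi\|\le\xi_1^A$.
\end{enumerate}
\end{definition}

The bound is required of all solutions, not just of one solution for each element of $T$.

\begin{example}\label{ex:tame}
The set $\{X_j(3)\mid j\ge1\}$ is tame. By Lagrange's four square theorem we may take the equations $\xi_1^2-8\xi_2^2=1$ and $\xi_1-2=\xi_3^2+\dots+\xi_6^2$.
\end{example}

We use the notation of Section \ref{subsec:elliptic}. The next proof combines the height comparisons of \cite{GPV23} with a bound on all auxiliary unknowns.

\begin{proposition}\label{prop:tame}
Let $T$ be tame. There is an integer $A\ge1$ such that $\{H(t^AG)\mid t\in T\}$ is tame.
\end{proposition}

\begin{proof}
Let $Z$ be as in the definition. By introducing new coordinates for monomials, we may assume that $Z$ is cut out by polynomials of degree at most two. All coordinates of integral points are still bounded by a power of $\xi_1$. Choose an integer $A$ such that they are bounded by $\xi_1^A$ and such that $\kappa4^A\ge2c+2$. Then add coordinates for $\xi_1^2,\dots,\xi_1^A$, again using quadratic equations.

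We now have $Z\subset\A^r$ cut out by $f_1,\dots,f_s\in\Z[\xi_1,\dots,\xi_r]$ of degree at most two, and
\[
 \|\xi\|=\xi_r=\xi_1^A\qquad\text{for all }\xi\in Z(\Z).
\]

Using $2uv=(u+v)^2-u^2-v^2$, write
\[
 2f_i=\sum_{\ell\in\mathcal L}c_{i\ell}\,\ell^2 .
\]
Here $c_{i\ell}\in\Z$, and $\mathcal L$ is a finite set of affine linear forms $\ell=\ell_0+\sum_j\ell_j\xi_j$ with integer coefficients. Put $C=c\max_i\sum_\ell|c_{i\ell}|$. Choose integers $M\ge e^C$ and $b\ge1$ with $2\kappa b^2>C+\log M$. By \eqref{eq:nerontate}, every $\xi\in\Z^r$ satisfies
\[
 \Bigl|\sum_\ell c_{i\ell}\log H(b\ell(\xi)G)-2\kappa b^2f_i(\xi)\Bigr|\le C.
\]
Since $f_i(\xi)$ is an integer, we conclude that
\begin{equation}\label{eq:compare}
 f_i(\xi)=0\iff M^{-1}\le\prod_\ell H(b\ell(\xi)G)^{c_{i\ell}}\le M.
\end{equation}

Let $\Gamma\subset(\PP^2)^{r+\#\mathcal L}$ be the graph of the morphism $E^r\to E^{\mathcal L}$ that sends $(R_1,\dots,R_r)$ to the tuple of points $R_\ell=b(\ell_0G+\sum_j\ell_jR_j)$. It is a closed subvariety. We introduce an integer unknown $t'$ and, for each of the points $R_j$ and $R_\ell$, six integer unknowns $(x,y,z,\alpha,\beta,\gamma)$. We impose the following conditions.
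\begin{enumerate}
\item Each sextuple satisfies $\alpha x+\beta y+\gamma z=1$ and $\alpha^2+\beta^2+\gamma^2\le11(x^2+y^2+z^2)$.
\item The triples $(x,y,z)$ satisfy the multihomogeneous equations of $\Gamma$.
\item $M^{-1}\le\prod_\ell H(R_\ell)^{c_{i\ell}}\le M$ for $1\le i\le s$.
\item $t'=H(R_r)$.
\end{enumerate}
In (3) and (4), $H$ stands for the polynomial $x^2+y^2+z^2$.

Condition (1) can be met precisely when $(x,y,z)$ is primitive. Indeed, let the triple be primitive and suppose by symmetry that $h=|z|$ is its norm. In a B\'ezout relation we may reduce $\alpha$ and $\beta$ modulo $z$. Then $|\alpha|,|\beta|\le h$ and $|\gamma|\le(1+2h^2)/h\le3h$.

After clearing denominators, each inequality above has the form $F\ge0$ for an integer polynomial $F$. We replace it by the equation stating that $F$ is the sum of the squares of four new unknowns. This defines an affine variety $Z'$ with first coordinate $t'$.

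Consider an integral point of $Z'$. Since $E(\Q)=\Z G$, we have $R_j=\xi_jG$ for a unique $\xi\in\Z^r$. By \eqref{eq:compare}, $\xi$ lies in $Z(\Z)$. Conversely, every $\xi\in Z(\Z)$ arises in this way. The values of $t'$ are thus the numbers $H(t^AG)$ with $t\in T$.

It remains to bound the other coordinates. As $\|\xi\|=\xi_r$, all triples have norm $\exp(O(\xi_r^2))$ by \eqref{eq:nerontate}. The same bound follows for the $\alpha,\beta,\gamma$ by (1), and then for the unknowns in the sums of squares. On the other hand, $\xi_r\ge2^A$, so our choice of $A$ gives
\[
 \log t'\ge\kappa\xi_r^2-c\ge\tfrac12\kappa\xi_r^2\ge1.
\]
Hence $t'\ge2$, the values of $t'$ are unbounded, and all coordinates are bounded by a fixed power of $t'$.
\end{proof}

\begin{corollary}\label{cor:sparse}
There is a tame set $\{s_j\mid j\ge1\}$ with $s_j\to\infty$ and
\[
 \frac{\log\log s_{j+1}}{\log\log s_j}\to\infty.
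\]
\end{corollary}

\begin{proof}
Start from $t_j=X_j(3)\sim\frac12(3+2\sqrt2)^j$, see Example \ref{ex:tame}. Three applications of Proposition \ref{prop:tame} give sequences $u_j$, $v_j$, $s_j$ with tame sets of values, and integers $A_1,A_2,A_3\ge1$, such that
\[
 \log u_j\sim\kappa t_j^{2A_1},\qquad
 \log v_j\sim\kappa u_j^{2A_2},\qquad
 \log s_j\sim\kappa v_j^{2A_3}.
\]
The first relation implies $u_{j+1}/u_j\to\infty$. The other two give $\log\log s_j\sim2A_3\kappa u_j^{2A_2}$.
\end{proof}

\subsection{Application to counting functions}

\thmoscillation*

\begin{proof}
Let $Z\subset\A^r$ and $A\ge2$ exhibit the set of Corollary \ref{cor:sparse} as tame. Define $V_0\subset Z\times\A^4$ by
\[
 w_1^2+w_2^2+w_3^2+w_4^2=2\xi_1+1.
\]
Every integral point of $V_0$ has norm between $\xi_1$ and $\xi_1^A$. For a locally closed subset $V'\subset V_0$ put
\[
 \beta(V')=\limsup_{B\to\infty}\frac{\log(1+N(V',B))}{\log B}.
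\]
By \eqref{eq:jacobi} we have $N(V_0,s_j^A)\ge s_j$, so $\beta(V_0)\ge1/A$.

Put $B_j=s_{j+1}-1$. The sequence $s_j$ is eventually increasing. For large $j$, a point of norm at most $B_j$ therefore has $\xi_1\le s_j$, and hence norm at most $s_j^A$. This gives $N(V_0,B_j)\le(2s_j^A+1)^{r+4}$, and so
\begin{equation}\label{eq:gap}
 \log\log N(V_0,B_j)\le\log\log s_j+O(1)=o(\log\log B_j).
\end{equation}

Since $V_0$ is noetherian, it has a minimal closed subvariety $V$ over $\Q$ with $\beta(V)>0$. The value of $\beta$ on a finite union is the maximum of its values on the pieces. Hence $V$ is irreducible, $V(\Z)$ is dense in $V$, and $\beta(U)=\beta(V)>0$ for every dense open $U\subset V$. An integral variety over $\Q$ with dense rational points is geometrically integral. Finally, $N(U,B)$ tends to infinity and is at most $N(V_0,B)$. The assertion on the lower limit thus follows from \eqref{eq:gap}.
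\end{proof}

\section{Log Calabi--Yau surfaces}\label{sec:logcy}

Let $X=Y\setminus D$ be as in Theorem \ref{thm:logcy}. Until Section \ref{subsec:divisors} we work over $\Qbar$.

\subsection{Toric models}

\begin{theorem}[Proposition 1.3 of \cite{GHK15}]\label{thm:ghk}
After repeatedly blowing up nodes of $D$ and replacing $D$ by its reduced preimage, there is a birational morphism $\pi\colon Y\to\overline Y$ to a smooth projective toric surface that maps $D$ isomorphically onto the toric boundary $\overline D$.
\end{theorem}

Blowing up nodes does not change $X$, so we assume that $\pi$ exists. Both $K_Y+D$ and $K_{\overline Y}+\overline D$ are trivial, and $D$ is the strict transform of $\overline D$. Every exceptional curve of $\pi$ therefore has discrepancy zero for the pair $(\overline Y,\overline D)$. It follows that $\pi$ is a sequence of blow-ups at smooth points of the successive strict transforms of $\overline D$.

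Thus $X$ contains the open torus $\T\subset\overline Y$, and $\pi$ maps $X\setminus\T$ onto a finite set $\Sigma$ of smooth points of $\overline D$. The set $\Sigma$ is non-empty because $X\ne\T$.

Fix coordinates $x,y$ on $\T$. For $s\in\Sigma$ let $\rho_s=(a,b)\in\Z^2$ be the primitive generator of the ray whose divisor contains $s$. Let $c_s\in\Qbar^\times$ be the value of $x^by^{-a}$ at $s$. We choose and rescale the coordinates so that some $s_0\in\Sigma$ has $\rho_{s_0}=(0,1)$ and $c_{s_0}=1$.

\begin{lemma}\label{lem:chart}
The surface $X_0=\{(x,y,z)\in\Gm\times\A^2\mid yz=x-1\}$ is an open subset of $X$, compatibly with the functions $x$ and $y$.
\end{lemma}

\begin{proof}
The point $s_0$ is the point $(1,0)$ of the toric chart $\Gm\times\A^1\subset\overline Y$. In the blow-up of this chart at $s_0$, the complement of the strict transform of $\{y=0\}$ is $X_0$. The morphism $\pi$ factors through the blow-up of $\overline Y$ at $s_0$. All further centres lie over the strict transform of the boundary, hence not over $X_0$.
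\end{proof}

\subsection{Tropicalization of \texorpdfstring{$\A^1$}{A1}-curves}

We show that the tropicalization of an $\A^1$-curve at a good place consists of rays through the origin. This is the picture underlying the scattering diagrams of \cite{GPS10,GHK15}. The conservation law in our proof is a form of the tropical Menelaus relation of Mikhalkin \cite{Mik17}.

Let $f\colon\A^1\to X$ be a non-constant morphism whose image meets $\T$. We regard $x$ and $y$ as elements of $\Qbar(t)^\times$ and put $e_\infty=(\ord_\infty x,\ord_\infty y)$. This vector depends only on $f$.

\begin{proposition}\label{prop:tropical}
Let $v\colon\Qbar^\times\to\R$ be a non-archimedean valuation with $v(c_s)=0$ for all $s\in\Sigma$. Let $t_0\in\Qbar$ satisfy $f(t_0)\in\T$, and suppose that
\[
 w=\bigl(v(x(t_0)),v(y(t_0))\bigr)
\]
is non-zero. Then $w$ is a positive multiple of $e_\infty$ or of some $\rho_s$.
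\end{proposition}

\begin{proof}
Let $t_1,\dots,t_m$ be the points of $\A^1$ that $f$ maps outside $\T$. Then
\[
 x=\alpha\prod_{j=1}^m(t-t_j)^{a_j},\qquad y=\beta\prod_{j=1}^m(t-t_j)^{b_j}
\]
with $\alpha,\beta\in\Qbar^\times$. Put $e_j=(a_j,b_j)$ and $w_0=(v(\alpha),v(\beta))$. We have $e_\infty=-\sum_je_j$, and $m\ge1$ since $f$ is non-constant.

The point $s=\pi(f(t_j))$ belongs to $\Sigma$ and lies in the one-dimensional orbit attached to $\rho_s$. So $e_j$ is a positive integer multiple of $\rho_s$, and the value of $x^{b_j}y^{-a_j}$ at $t_j$ is a power of $c_s$. Writing $\wedge$ for the determinant on $\R^2$ and taking valuations, we get
\begin{equation}\label{eq:moment}
 e_j\wedge\Bigl(w_0+\sum_{\substack{1\le l\le m\\ l\ne j}}v(t_j-t_l)e_l\Bigr)=0\qquad(1\le j\le m).
\end{equation}

Let $\Lambda$ be the quotient of $\{0,\dots,m\}\times\R$ in which $(i,r)$ and $(j,r)$ are identified whenever $r\le v(t_i-t_j)$. It is a metric tree with finitely many edges. It has one end $r\to+\infty$ for each $i\in\{0,\dots,m\}$, and one further end $r\to-\infty$. With the convention $v(0)=\infty$, define
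\[
 \Psi\colon\Lambda\to\R^2,\qquad
 \Psi(i,r)=w_0+\sum_{j=1}^m\min\{r,v(t_i-t_j)\}\,e_j.
\]
This is well defined by the ultrametric inequality, and it is affine on each edge. At an interior point $(i,r)$ of an edge, its derivative with respect to $r$ is
\[
 e_J=\sum_{j\in J}e_j,\qquad J=\{j\ge1\mid v(t_i-t_j)>r\}.
\]

We record three properties of $\Psi$. First, it is constant with value $w$ on the end indexed by $0$. Its outward slope is $e_j$ on the end indexed by $j\ge1$, and $e_\infty$ on the remaining end.

Second, the outgoing slopes at any point $(i,r)$ sum to zero. Indeed, the downward slope is the negative of the sum of the $e_j$ with $v(t_i-t_j)\ge r$. The upward branches partition this set of indices.

Third, the image of each edge lies on a line through the origin. To see this, sum \eqref{eq:moment} over $j\in J$. The terms with $l\in J$ cancel in pairs. For $j\in J$ and $l\notin J$ we have $v(t_j-t_l)=v(t_i-t_l)$. We obtain
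\[
 0=e_J\wedge\Bigl(w_0+\sum_{l\notin J}v(t_i-t_l)e_l\Bigr)=e_J\wedge\Psi(i,r),
\]
which proves the claim.

Let $\Lambda^+$ be the connected component of $\{\Psi\ne0\}$ containing the end indexed by $0$. By the third property, $\Psi=\psi w$ on $\Lambda^+$ for a positive piecewise affine function $\psi$.

Suppose that $\psi$ is bounded. It has finitely many affine pieces and tends to zero at the boundary points of $\Lambda^+$, so it attains its maximum. At a point where it does so, the outgoing slopes are non-positive and sum to zero, so they all vanish. The set of such points is therefore open and closed in $\Lambda$, and $\Psi$ is constant. This contradicts $e_1\ne0$.

Hence $\psi$ is unbounded on some end. The outward slope on that end is a positive multiple of $w$, and it equals $e_\infty$ or some $e_j$.
\end{proof}

\begin{corollary}\label{cor:noA1}
Let $P\in\T(\Qbar)$ and let $v_1,v_2$ be valuations as in Proposition \ref{prop:tropical}. Suppose that the two vectors $(v_i(x(P)),v_i(y(P)))$ are linearly independent and that neither is a multiple of any $\rho_s$. Then $P$ lies on no $\A^1$-curve of $X$.
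\end{corollary}

\begin{proof}
Otherwise both vectors would be multiples of the same vector $e_\infty$.
\end{proof}

\subsection{Integral points from cyclotomic factors}\label{subsec:divisors}

We now use the classical fact that $u^n-1$ has very many divisors when $n$ has many prime factors. Let $\Phi_d$ denote the $d$-th cyclotomic polynomial.

\thmlogcy*

\begin{proof}
Choose $K$ such that the open immersion $X_0\to X$ of Lemma \ref{lem:chart} and the numbers $c_s$ are defined over $K$. Choose distinct primes $\ell_1,\ell_2$ such that all $c_s$ are units at all places above $u=\ell_1\ell_2$. Let $S$ contain the archimedean places and the places above $u$. Enlarge $S$ so that $X_0\to X_K$ extends to a morphism over $\OO_{K,S}$ from the scheme $\{yz=x-1\}\subset\Gm\times\A^2$ to $\mathcal X$.

For $n\ge1$ and a subset $I$ of the set of divisors $d>2$ of $n$, put
\[
 x=u^n,\qquad y=\ell_1\ell_2^2\prod_{d\in I}\Phi_d(u),\qquad z=\frac{u^n-1}{y}.
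\]
The product of cyclotomic values divides $u^n-1$, so $z\in\Z[1/u]$. We obtain a point $P_{n,I}\in\mathcal X(\OO_{K,S})$ whose generic fibre lies in $\T$. Its coordinates $x$ and $y$ are positive integers not exceeding $u^{n+2}$. Since $\T\to Y$ is a morphism, there is a constant $C$ with
\[
 \log H_Y(P_{n,I})\le Cn.
\]

For fixed $n$ these points are distinct. Indeed, since $u\ge6$, Zsigmondy's theorem \cite{Zsi92} provides for each $d>2$ a prime that divides $u^d-1$ but no $u^e-1$ with $1\le e<d$. This prime divides $\Phi_d(u)$ and no $\Phi_e(u)$ with $e<d$. Given two different subsets, cancel their common factors and apply this to the largest element of their symmetric difference.

For $i=1,2$ let $v_i$ extend the normalized $\ell_i$-adic valuation to $\Qbar$. The numbers $\Phi_d(u)$ are prime to $u$. The two vectors attached to $P_{n,I}$ in Corollary \ref{cor:noA1} are thus $(n,1)$ and $(n,2)$. They are linearly independent, and for large $n$ neither is a multiple of any $\rho_s$. For such $n$ no $P_{n,I}$ lies on an $\A^1$-curve.

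The set $\T\setminus U$ is contained in the zero set of a non-zero polynomial $F(x,y)$. For large $n$ the polynomial $F(u^n,y)$ is non-zero. Hence all but at most $\deg F$ of the points $P_{n,I}$ lie in $U$.

Finally, let $n$ be the product of the first $r$ primes, where $r$ is maximal subject to $Cn\le\log B$. By the prime number theorem,
\[
 r\sim\frac{\log\log B}{\log\log\log B}.
\]
The number $n$ has $2^r-2$ divisors $d>2$. We have therefore found at least $2^{2^r-2}-\deg F$ points with the required properties.
\end{proof}

On the surface $X_0$ itself, the growth lies strictly between the polylogarithmic and the polynomial range, however much the ring is enlarged.

\begin{corollary}\label{cor:stable}
Let $K$ be a number field and let $S$ be a finite set of places containing those above $2$, $3$ and $\infty$. Let $N(B)$ be the number of solutions of
\[
 yz=x-1,\qquad x\in\OO_{K,S}^\times\setminus\{1\},\quad y,z\in\OO_{K,S},
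\]
whose coordinates have absolute height at most $B$. Then
\[
 2^{(1-o(1))\log\log B/\log\log\log B}\le\log N(B)\ll\frac{\log B}{\log\log B}.
\]
\end{corollary}

\begin{proof}
The points $P_{n,I}$ with $u=6$ give the lower bound.

By the unit theorem there are $(\log B)^{O(1)}$ choices for $x$. The non-zero ideal $(x-1)\OO_{K,S}$ has norm $B^{O(1)}$. An ideal of norm $n$ has at most $\tau(n)^{[K:\Q]}$ ideal divisors, where $\tau$ is the divisor function. By \cite[Theorem 317]{HW} there are thus at most $\exp(O(\log B/\log\log B))$ possibilities for the ideal generated by $y$. Two generators of height at most $B$ differ by an $S$-unit of height at most $B^2$. Each ideal therefore accounts for $(\log B)^{O(1)}$ values of $y$. The pair $(x,y)$ determines $z$.
\end{proof}

\end{document}
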